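\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathbb{F}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{The density of free multiplicities\\ on an arrangement of hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe, Terao and Yoshinaga proved that an arrangement with only finitely many
non-free multiplicities is a product of arrangements of rank at most two.
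In characteristic zero, we obtain the same conclusion as soon as the free
multiplicities have density greater than $17/60$. This constant is best
possible. The proof classifies the free multiplicities on every arrangement,
away from finitely many linear equations, and shows that their density is
positive exactly when the arrangement is supersolvable. We also prove that
total freeness can be tested by doubling at most three hyperplanes. In positive
characteristic, no density threshold below $1$ works for all arrangements.
\end{abstract}

\section{Introduction}

Let $\A$ be a central arrangement of $n$ hyperplanes in an $\ell$-dimensional
vector space $V$ over a field $\K$. Put $S:=\mathrm{Sym}(V^*)$ and identify
$\Der_\K(S)$ with $S\otimes V$, graded by the degree of the coefficients.
Choose a defining form $\alpha_H$ for each $H\in\A$.
A \textit{multiplicity} $m:\A\to\Z_{>0}$ is \textit{free} if
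$$
D(\A,m):=\{\theta\in S\otimes V\mid
\theta(\alpha_H)\in\alpha_H^{m(H)}S\ \text{for all}\ H\in\A\}
$$
is a free $S$-module, and $\A$ is \textit{totally free} if all its
multiplicities are free. For $\B\subset\A$ write
$m(\B):=\sum_{H\in\B}m(H)$.

Let $L(\A)$ be the intersection lattice and $L_2(\A)$ the set of its elements
of codimension two. For a subspace $X$ put $\A_X:=\{H\in\A\mid X\subset H\}$.
When $X\in L(\A)$ we call $\A_X$ a \textit{localization}, and we regard it as
an arrangement in $V/X$ when convenient. An \textit{irreducible} arrangement is
an essential one which is not a product of arrangements in two nonzero spaces.
Every arrangement is a product of irreducible ones and an empty one. The empty
factor plays no role below.

By \cite[Theorems 1.2 and 2.4]{ATY}, $\A$ is totally free if and only if its
irreducible factors have rank at most two, and this holds whenever $\A$ has
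only finitely many non-free multiplicities. We ask how many free multiplicities
the other arrangements can have.

\begin{define}
Let $\delta_N(\A)$ be the proportion of free multiplicities among the $N^n$
maps $\A\to\{1,\ldots,N\}$. The \textit{density} of free multiplicities is
$\delta(\A):=\lim_{N\to\infty}\delta_N(\A)$, when the limit exists.
\end{define}

The \textit{deleted $A_3$ arrangement} is defined by $xyz(x-z)(y-z)=0$ in
$\K^3$. We can now state the main result.

\begin{theorem}\label{main}
Let $\K$ have characteristic zero. Then $\delta(\A)$ exists for every $\A$.
If $\A$ is not a product of arrangements of rank at most two, then
$$
\delta(\A)\le\frac{17}{60}.
$$
Equality holds if and only if $\A$ is the product of the deleted $A_3$
arrangement and arrangements of rank at most two.
\end{theorem}

We will deduce this from a description of almost all free multiplicities.
Let $\A$ be irreducible of rank $\ell\ge2$. A \textit{supersolvable filtration}
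is a chain of localizations $\A_2\subset\cdots\subset\A_\ell=\A$, with $\A_i$
of rank $i$, which has the following property. For $i\ge3$ and distinct
$H,H'\in\A_i\setminus\A_{i-1}$, the subspace $X=H\cap H'$ lies in a hyperplane
$K\in\A_{i-1}$. This $K$ is unique, and we call $(X,K)$ a \textit{pair} of the
filtration. Such a filtration exists exactly when $\A$ is supersolvable.

\begin{define}
(1) The \textit{cone} of a supersolvable filtration is the set of all
$w\in\R_{>0}^\A$ such that
$$
w(K)>w(\A_X\setminus\{K\})\quad\text{for every pair }(X,K).
$$
For irreducible $\A$ of rank at least three, $C(\A)$ is the union of the cones
of all supersolvable filtrations. In rank at most two, $C(\A):=\R_{>0}^\A$.
In general, $C(\A)$ is the product of the sets attached to the irreducible
factors.

(2) A multiplicity $m$ is \textit{generic} if it satisfies no equation
$\sum_Hc_Hm(H)=c$ in which $c$ and the $c_H$ are integers of absolute value at
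most $4n^3$ and the $c_H$ are not all zero.
\end{define}

\begin{theorem}\label{generic}
Let $\K$ have characteristic zero. A generic multiplicity $m$ on $\A$ is free
if and only if $m\in C(\A)$.
\end{theorem}

\begin{cor}\label{density}
In characteristic zero,
$\delta_N(\A)=\vol(C(\A)\cap[0,1]^\A)+O(1/N)$. Thus $\delta(\A)$ is a rational
number determined by $L(\A)$. Moreover, the following are equivalent:

(1) $\A$ is supersolvable,

(2) $\delta(\A)>0$,

(3) no finite union of affine hyperplanes of $\R^\A$ contains all the free
multiplicities.
\end{cor}

We do not classify the non-generic free multiplicities. No classification of
them in terms of $L(\A)$ exists, because the freeness of a fixed multiplicity
can depend on the realization of the lattice \cite[Section 1.1]{D}.

The arguments of \cite{ATY} produce non-free multiplicities with large values.
The next result says that very small ones already exist.

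\begin{theorem}\label{test}
Let $\K$ have characteristic zero. Then $\A$ is totally free if and only if
every $m:\A\to\{1,2\}$ which takes the value $2$ at most three times is free.
The number three is optimal: there is an irreducible arrangement in $\C^3$ on
which every multiplicity with $m(\A)\le n+2$ is free.
\end{theorem}

The hypothesis on the characteristic cannot be removed from any of these
results. Parts (1) and (2) below show that the optimal threshold in positive
characteristic is $1$.

\begin{theorem}\label{charp}
(1) Over any field, $\A$ is totally free if and only if
$\limsup_N\delta_N(\A)=1$.

\noindent
Now let $\K$ be algebraically closed of characteristic $p>0$.

(2) For every $\varepsilon>0$ there is an irreducible arrangement $\A$ in
$\K^3$ which is not supersolvable and has
$\limsup_N\delta_N(\A)>1-\varepsilon$.

(3) For every $N$ there is an irreducible arrangement $\A$ in $\K^3$ with
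$\delta_N(\A)=1$.
\end{theorem}

Multiarrangements go back to Ziegler \cite{Z}. The ``if'' part of
Theorem~\ref{generic} is due to Abe, Terao and Wakefield \cite{ATW2}; our
contribution is the converse. All free multiplicities were determined on the
deleted $A_3$ arrangement by Abe \cite{A1}, on the $A_3$ arrangement by
DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}, and, in terms of rank
two exponents, on the class of $TF_2$ arrangements by DiPasquale \cite{D}.
The value $17/60$ for the deleted $A_3$ arrangement can also be computed from
\cite{A1}. Abe and K\"uhne \cite{AK1,AK2} derived supersolvability from
freeness for arrangements with a heavy or locally heavy flag. In
Theorem~\ref{generic} no such flag is assumed.

Two ideas in the proof come from earlier work. Differentiating basis elements
of low degree is the method of Abe's bound on exponents in rank two \cite{A2},
and the divisibility estimates in Proposition~\ref{lowest} adapt those of
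\cite[Sections 2 and 3]{ATW2}. The linear equations which arise there are
related to the Hirzebruch quadratic form studied by de Borbon and Panov
\cite{BP}, although we do not use their results. Theorem~\ref{charp}(1) is a
direct extension of the argument of \cite{ATY}.

\section{Proof of Theorem~\ref{generic}}

We first collect some known facts, which hold over any field. For $\B\subset\A$
put $Q(\B,m):=\prod_{H\in\B}\alpha_H^{m(H)}$ and $Q(\B):=Q(\B,1)$.
Restrictions of $m$ are again written $m$.

\begin{itemize}
\item[(F1)] $D(\A,m)$ is reflexive, and it is free in rank at most two
\cite[Theorem 5, Corollary 7]{Z}.
\item[(F2)] The coefficient determinant of $\ell$ elements of $D(\A,m)$ is
divisible by $Q(\A,m)$. They form a basis exactly when the quotient is a
nonzero constant \cite[Theorem 8]{Z}.
\item[(F3)] The derivation module of a product is the direct sum of the modules
of the factors, extended to $S$ \cite[Lemma 1.4]{ATW1}. So a multiplicity on a
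product is free exactly when it is free on each factor.
\item[(F4)] If $(\A,m)$ is free and $X\in L(\A)$, then $(\A_X,m)$ is free
\cite{ATW1}.
\end{itemize}

\begin{theorem}[{\cite[Theorem 5.10]{ATW2}}]\label{ATW}
Suppose that $\A$ has a supersolvable filtration such that
$m(K)\ge m(\A_X\setminus\{K\})-1$ for each of its pairs $(X,K)$.
Then $(\A,m)$ is free.
\end{theorem}

From now until the end of Section 4, $\K$ has characteristic zero. The first
lemma shows that a large gap between exponents comes from a modular element of
$L(\A)$.

\begin{lemma}\label{gap}
Let $\A$ be essential, and let $\theta_1,\ldots,\theta_\ell$ be a homogeneous
basis for $D(\A,m)$ with degrees $d_1\le\cdots\le d_\ell$. Suppose that
$k=\ell$, or that $1\le k<\ell$ and $d_{k+1}-d_k\ge n$. Then there is a
$k$-dimensional subspace $W\subset V$ with the following properties.

(1) $\theta_1,\ldots,\theta_k$ lie in $S\otimes W$. Their determinant in a
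basis of $W$ is a nonzero constant multiple of $Q(\A\setminus\A_W,m)$.

(2) $(\A_W,m)$ is free, and $D(\A_W,m)=D(\A,m)+S\otimes W$.

(3) $X+W\in L(\A)$ for every $X\in L(\A)$. In particular, $W\in L(\A)$.
\end{lemma}

\pf
If $k=\ell$, take $W=V$. Assume $k<\ell$. For $v\in V$ let $\partial_v$ act on
the coefficients of derivations. Since
$(\partial_v\theta)(\alpha_H)=\partial_v(\theta(\alpha_H))$, the derivation
$Q(\A)\partial_v\theta_i$ belongs to $D(\A,m)$. For $i\le k$ its degree is less
than $d_{k+1}$, so it is a combination of $\theta_1,\ldots,\theta_k$.

Let $F$ be the fraction field of $S$ and $E$ the $F$-span of
$\theta_1,\ldots,\theta_k$. We have shown that every $\partial_v$ preserves
$E$. Take the basis for $E$ in reduced row echelon form. A derivative of one of
its members lies in $E$ and has zero in every pivot position, so it vanishes.
In characteristic zero the entries are therefore constant. Thus $E=F\otimes W$
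for a $k$-dimensional subspace $W$.

Choose coordinates with $W=\{x_{k+1}=\cdots=x_\ell=0\}$. The matrix
$(\theta_j(x_i))$ is block triangular, with diagonal blocks $P$ and $P'$ of
sizes $k$ and $\ell-k$. If $H\notin\A_W$, then $(\theta_j(\alpha_H))_{j\le k}$
is a nontrivial $\K$-linear combination of the rows of $P$. Hence
$Q(\A\setminus\A_W,m)$ divides $\det P$. In the same way $Q(\A_W,m)$ divides
$\det P'$. By (F2) both quotients are nonzero constants. This proves (1).
By (F2) again, a basis of $W$ together with $\theta_{k+1},\ldots,\theta_\ell$
is a basis for $D(\A_W,m)$. This proves (2).

For (3), let $Y$ be the intersection of the hyperplanes of $\A$ containing
$X+W$, and suppose $Y\ne X+W$. Choose $v\in Y$ and $\beta\in V^*$ such that
$\beta$ vanishes on $X+W$ and $\beta(v)=1$. Put $f:=Q(\A_W\setminus\A_Y,m)$.
Then $f\otimes v\in D(\A_W,m)$, so (2) gives $\theta\in D(\A,m)$ with
$\theta(\beta)=f$. Since $\beta$ is a combination of the $\alpha_H$ with
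$H\in\A_X$, the polynomial $f$ vanishes on $X$. So some
$H\in\A_W\setminus\A_Y$ contains $X$. But then $H\supset X+W$, that is,
$H\in\A_Y$. This is a contradiction.
\owari

For $X\in L_2(\A)$, the module $D(\A_X,m)$ has a basis consisting of constant
derivations along $X$ and a homogeneous basis $\psi_1,\psi_2$ for the module of
$(\A_X,m)$ in $V/X$. Let $e_1\le e_2$ be the degrees of $\psi_1,\psi_2$, so
that $e_1+e_2=m(\A_X)$. Lemma~\ref{gap}, applied in $V/X$ with $k=1$, gives:
\begin{equation}\label{two}
\begin{gathered}
\text{if $e_2-e_1\ge n$, then there is $K\in\A_X$ such that $e_2=m(K)$}\\
\text{and $\psi_1$ is divisible by $Q(\A_X\setminus\{K\},m)$.}
\end{gathered}
\end{equation}

\begin{prop}\label{lowest}
Let $\A$ be irreducible with $\ell\ge3$, and let $m$ be a generic free
multiplicity with exponents $d_1\le\cdots\le d_\ell$. Then $d_2-d_1\ge n$.
\end{prop}

\pf
Let $k$ be the least index to which Lemma~\ref{gap} applies, and suppose
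$k\ge2$. Then $d_k-d_1\le(k-1)(n-1)\le n^2$. Take $\theta_1,\ldots,\theta_k$
and $W$ as in that lemma and put $\B:=\A\setminus\A_W$. We have
$d_1+\cdots+d_k=m(\B)$, and $|\B|\ge k$ because $\A$ is essential. We will find
a linear equation satisfied by $m$.

Fix $H_0\in\B$, and write $\alpha:=\alpha_{H_0}$, $m_0:=m(H_0)$ and
$\overline S:=S/\alpha S$. Choose linear forms $\beta_1,\ldots,\beta_{k-1}$
which, together with $\alpha$, restrict to a basis of $W^*$. For $i\le k$
define elements of $\overline S$ by
$$
u_i:=\overline{\theta_i(\alpha)/\alpha^{m_0}},\qquad
g_i:=\det\bigl(\overline{\theta_j(\beta_r)}\bigr)_{1\le r<k,\ 1\le j\le k,\ j\ne i}.
$$
Modulo $\alpha$, each $\theta_j$ with $j\le k$ lies in
$\overline S\otimes(W\cap H_0)$. So another choice of the $\beta_r$ multiplies
$g_i$ by a nonzero constant. By Lemma~\ref{gap}(1), $\sum_i(-1)^iu_ig_i$ is a
nonzero constant multiple of $\overline{Q(\B\setminus\{H_0\},m)}$. Fix an index
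$i$ with $u_ig_i\ne0$. Then
\begin{equation}\label{degrees}
\deg u_i=d_i-m_0,\qquad \deg g_i=m(\B)-d_i .
\end{equation}

Let $\mathcal X:=\{H_0\cap H\mid H\in\B\setminus\{H_0\}\}$. For
$X\in\mathcal X$ let $t_X\in\overline S$ be a linear form defining $X$ in
$H_0$, and let $a_X$ and $b_X$ be the exponents of $t_X$ in $u_i$ and $g_i$.
Put $\mu_X:=m((\B\cap\A_X)\setminus\{H_0\})$, so that
$\sum_X\mu_X=m(\B)-m_0$. For each $X$ we will define a number $\lambda_X$ such
that
\begin{equation}\label{local}
a_X\ge\lambda_X-\frac n2,\qquad b_X\ge\mu_X-\lambda_X-\frac n2 .
\end{equation}

\textit{Case 1: $X+W\ne V$.} The forms $\alpha_H|_W$ with $H\in\B\cap\A_X$ are
nonzero and vanish on the hyperplane $X\cap W$ of $W$. They are therefore
proportional, and $Q(\B\cap\A_X,m)$ divides $\theta_i(\alpha)$. Hence
$a_X\ge\mu_X$. Put $\lambda_X:=\mu_X$.

In the remaining cases $X+W=V$, so $\A_X\subset\B$. We may choose $\beta_1$
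with $X=\{\alpha=\beta_1=0\}$. Express each $\theta_j$ in the basis for
$D(\A_X,m)$ described above. For $r=1,2$ the elements
$\overline{\psi_r(\alpha)/\alpha^{m_0}}$ and $\overline{\psi_r(\beta_1)}$ are
zero or constant multiples of $t_X^{e_r-m_0}$ and $t_X^{e_r}$ respectively.
Looking at $u_i$ and at the first row of the matrix defining $g_i$, we get
$$
a_X\ge e_1-m_0,\qquad b_X\ge e_1 .
$$

\textit{Case 2: $e_2-e_1<n$.} Here $e_1>(m(\A_X)-n)/2$. Put
$\lambda_X:=m(\A_X)/2-m_0$. Then $\mu_X-\lambda_X=m(\A_X)/2$, and
(\ref{local}) holds.

\textit{Case 3: $e_2-e_1\ge n$ and $K=H_0$ in (\ref{two}).} Here
$b_X\ge e_1=\mu_X$. Put $\lambda_X:=0$.

\textit{Case 4: $e_2-e_1\ge n$ and $K\ne H_0$ in (\ref{two}).} Now $\alpha$
divides $\psi_1$, so $b_X\ge e_2=m(K)$. Also $a_X\ge e_1-m_0=\mu_X-m(K)$.
Put $\lambda_X:=\mu_X-m(K)$.

This establishes (\ref{local}). Put $\lambda:=m_0+\sum_X\lambda_X$. The forms
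$t_X$ are pairwise coprime, so $\sum a_X\le\deg u_i$ and $\sum b_X\le\deg g_i$.
Thus (\ref{degrees}) and (\ref{local}) give $|d_i-\lambda|\le n^2/2$. Since
$m(\B)/k$ is the mean of $d_1,\ldots,d_k$, we obtain
$|\lambda-m(\B)/k|\le2n^2$.

The four formulas for $\lambda_X$ express $\lambda$ as
$\sum_{H\in\B}c_Hm(H)$. For $H\ne H_0$ we have $c_H\in\{0,1/2,1\}$, and
$c_H=1/2$ exactly when $H_0\cap H$ is in Case 2. Also $c_{H_0}=1-s/2$, where
$s$ is the number of $X$ in Case 2. We have proved
$$
\Bigl|\sum_{H\in\B}(2kc_H-2)\,m(H)\Bigr|\le4kn^2\le4n^3 .
$$
The coefficients $2kc_H-2$ are integers of absolute value at most $4n^3$.
As $m$ is generic, $c_H=1/k$ for all $H\in\B$. Since $|\B|\ge2$ and $k\ge2$,
this forces $k=2$, every $X\in\mathcal X$ to be in Case 2, and $s=1$. So
$\B=\A_X$ for a single $X$, and $V=X\oplus W$. Both summands are nonzero, and
every hyperplane of $\A$ contains one of them. This contradicts the
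irreducibility of $\A$.
\owari

\begin{lemma}\label{irred}
Let $\A$ be irreducible with $\ell\ge3$, and let $W\in L(\A)$ have dimension
one. Suppose that the intersection of any two distinct members of
$\B:=\A\setminus\A_W$ lies in a member of $\A_W$. Then $|\B|\ge2$ and $\A_W$ is
irreducible in $V/W$.
\end{lemma}

\pf
Let $U\subset V^*$ be the annihilator of $W$, and fix $H_0\in\B$. If
$\B=\{H_0\}$, then $V^*=U\oplus\K\alpha_{H_0}$ decomposes $\A$. So $|\B|\ge2$.

Suppose that $U=U_1\oplus U_2$ is a nontrivial decomposition with all forms of
$\A_W$ in $U_1\cup U_2$. Normalize the $\alpha_H$ for $H\in\B$ to agree on $W$.
By hypothesis, the difference of any two of them is proportional to a form of
$\A_W$, and so lies in $U_1\cup U_2$. The difference of a nonzero element of
$U_1$ and a nonzero element of $U_2$ lies in neither. Hence all the
$\alpha_H-\alpha_{H_0}$ lie in the same summand, say $U_1$. Then
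$V^*=(U_1\oplus\K\alpha_{H_0})\oplus U_2$ decomposes $\A$, a contradiction.
\owari

\noindent\textbf{Proof of Theorem~\ref{generic}.}
The restriction of a generic multiplicity to a subarrangement is generic. By
(F1) and (F3) we may therefore assume that $\A$ is irreducible with $\ell\ge3$.
Theorem~\ref{ATW} gives the ``if'' part. We prove the converse by induction on
$\ell$.

Let $m$ be generic and free. By Proposition~\ref{lowest}, Lemma~\ref{gap}
applies with $k=1$ and gives a one-dimensional $W\in L(\A)$. If $H,H'$ are
distinct members of $\A\setminus\A_W$ and $X=H\cap H'$, then $K:=X+W$ belongs
to $\A_W$ by Lemma~\ref{gap}(3). By Lemmas~\ref{gap}(2) and \ref{irred},
$\A_W$ is irreducible and $(\A_W,m)$ is free. By induction, $m|_{\A_W}$ lies in
the cone of a supersolvable filtration of $\A_W$. Append $\A$ to this
filtration. It remains to prove $m(K)>m(\B_X)$ for each pair $(X,K)$ as above,
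where $\B_X:=\A_X\setminus\{K\}$.

Choose coordinates $x,y,z_1,\ldots,z_{\ell-2}$ with $\alpha_K=x$ and
$X=\{x=y=0\}$. For $J\in\B_X$ we may write $\alpha_J=y-c_Jx$, with distinct
$c_J\in\K$. Put $a:=m(K)$. Since $Q(\A_W,m)\partial_x\in D(\A_W,m)$ and $x$
vanishes on $W$, Lemma~\ref{gap}(2) gives $\theta\in D(\A,m)$ with
$\theta(x)=Q(\A_W,m)$.

Grade $S$ by the degree in $x$ and $y$ only. As $K$ is the only member of
$\A_W$ containing $X$, the part of degree $a$ of $\theta(x)$ is $ux^a$ with
$0\ne u\in\K[z]$. Let $G$ be the part of degree $a$ of $\theta(y)$. Then
$(y-c_Jx)^{m(J)}$ divides $G-c_Jux^a$ for each $J\in\B_X$. Put
$g:=G|_{x=1}/u\in\K(z)[y]$. This polynomial has degree at most $a$, and
$g-c_J$ vanishes to order at least $m(J)$ at $y=c_J$. Since $|\B_X|\ge2$, it is
not constant. Counting the zeros of $dg/dy$ gives
$$
m(K)-1\ge m(\B_X)-|\B_X| .
$$
Hence $m(K)-m(\B_X)>-n$. Because $m$ is generic, this difference is positive.
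\owari

\noindent\textbf{Proof of Corollary~\ref{density}.}
The non-generic multiplicities lie on finitely many affine hyperplanes, so only
$O(N^{n-1})$ of them belong to $[1,N]^\A$. The set $C(\A)$ is a finite union of
open rational polyhedral cones determined by $L(\A)$. Counting its lattice
points proves the first two assertions.

The cone of a supersolvable filtration is nonempty: for small $\varepsilon>0$
it contains the vector equal to $\varepsilon^2$ on $\A_2$ and to
$\varepsilon^i$ on $\A_i\setminus\A_{i-1}$ for $i\ge3$. An arrangement is
supersolvable exactly when its factors are. This gives $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)$ is clear. If $\A$ is not supersolvable, then
$C(\A)=\emptyset$ and no free multiplicity is generic. This gives
$(3)\Rightarrow(1)$.
\owari

\section{Proof of Theorem~\ref{main}}

By (F3), $\delta$ is multiplicative under products, and by (F4),
\begin{equation}\label{mono}
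\delta(\A)\le\delta(\A_X)\qquad(X\in L(\A)).
\end{equation}
We begin with rank three, and compute volumes as probabilities for independent
uniform variables $w(H)\in[0,1]$.

\begin{prop}\label{rank3}
If $\A$ is irreducible of rank three, then $\delta(\A)\le17/60$, with equality
exactly for the deleted $A_3$ arrangement.
\end{prop}

\pf
By Corollary~\ref{density} we may assume that $\A$ is supersolvable. View $\A$
as a set of lines in the projective plane. Call a point $P$ \textit{modular} if
$\A_P\subset\A$ is a supersolvable filtration. Let $C_P$ be the cone of this
filtration and $b_P:=|\A\setminus\A_P|$. By Lemma~\ref{irred}, $b_P\ge2$ and
$|\A_P|\ge3$. Choose a modular point $P$ with $b:=b_P$ minimal.

\textit{Case 1: $b=2$.} The two lines $H,H'$ not through $P$ meet at a point
$P'$ of a line $K\in\A_P$. Write $\A_P=\{K,J_1,\ldots,J_s\}$ with $s\ge2$. Only
$P$ and $P'$ lie on three or more lines, and both are modular. Thus
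\begin{equation}\label{book}
C(\A)=\{w(K)>w(H)+w(H')\}\cup\{w(K)>w(J_1)+\cdots+w(J_s)\}.
\end{equation}
Conditioning on $w(K)=c$ gives
$$
\delta(\A)=\int_0^1\Bigl[1-\Bigl(1-\frac{c^2}2\Bigr)
\Bigl(1-\frac{c^s}{s!}\Bigr)\Bigr]dc .
$$
This decreases strictly with $s$. For $s=2$ it equals $1/3-1/20=17/60$, and
$\A$ is then the deleted $A_3$ arrangement in suitable coordinates.

\textit{Case 2: $b\ge3$.} Fix $H_0\notin\A_P$. The other $b-1$ lines not
through $P$ meet $H_0$ in points $X_1,\ldots,X_r$. Say that $s_j\ge1$ of them
pass through $X_j$. The lines $K_j\in\A_P$ through the $X_j$ are distinct.
Given $w(H_0)=a$, the events $w(K_j)>w(\A_{X_j}\setminus\{K_j\})$ are
independent and have probabilities $(1-a)^{s_j+1}/(s_j+1)!$. Integrating over
$a$ and using $(s+1)!\ge2^s$, we get
$$
\vol(C_P\cap[0,1]^\A)\le\frac1{(b+r)\prod_j(s_j+1)!}\le\frac1{(b+1)2^{b-1}} .
$$
By the minimality of $b$, the last bound holds for every modular point.
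A modular point other than $P$ lies on at least three lines, and hence on two
lines not through $P$. So there are at most $1+\binom b2$ modular points. For
$b\ge3$ we have $1+\binom b2\le(b+1)(b-1)/2$ and $b-1\le2^{b-2}$. Therefore
$$
\delta(\A)\le\frac{b-1}{2^b}\le\frac14<\frac{17}{60}.
$$
\owari

\begin{prop}\label{rank4}
If $\A$ is irreducible of rank at least four, then $\delta(\A)<17/60$.
\end{prop}

\pf
We may assume that $\A$ has a supersolvable filtration. By Lemma~\ref{irred},
all its terms $\A_i$ are irreducible and there are distinct
$H,H'\in\A_4\setminus\A_3$. Let $K\in\A_3$ contain $H\cap H'$. By (\ref{mono})
and Proposition~\ref{rank3}, we may assume that $\A_3$ is the deleted $A_3$
arrangement. It is the union of two triples $T,T'$ of rank two with one common
member. Label them so that $K\in T$.

Let $Y$ be the intersection of $H$ with the members of $T$. Then $\A_Y$ has
rank three and contains the deleted $A_3$ arrangement $T\cup\{H,H'\}$, so it is
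irreducible. If $\A_Y$ has more than five members, then
$\delta(\A)\le\delta(\A_Y)<17/60$.

Otherwise $\A_Y=T\cup\{H,H'\}$. Consider the vectors $w$ which are close to $1$
on $\A_Y$ and close to $0$ on $T'\setminus T$. They form a set of positive
volume. By (\ref{book}), they satisfy $w|_{\A_3}\in C(\A_3)$ and
$w|_{\A_Y}\notin C(\A_Y)$. By Theorem~\ref{generic}, a positive proportion of
the multiplicities on $\A$ are therefore free on $\A_3$ but not on $\A_Y$.
None of them is free on $\A$, by (F4). Hence $\delta(\A)<\delta(\A_3)=17/60$.
\owari

\noindent\textbf{Proof of Theorem~\ref{main}.}
The limit exists by Corollary~\ref{density}. It is the product of the densities
of the irreducible factors, and the factors of rank at most two contribute $1$.
Apply Propositions~\ref{rank3} and \ref{rank4} to the others.
\owari

\section{Proof of Theorem~\ref{test}}

Write $D(\A):=D(\A,1)$, and let $\theta_E$ be the Euler derivation. For each
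$H\in\A$,
\begin{equation}\label{split}
D(\A)=S\theta_E\oplus\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}.
\end{equation}
The first lemma is known \cite[Proposition 5.4]{ST}. We include a short proof.

\begin{lemma}\label{double}
If $\A$ consists of $k\ge2$ lines in $\K^2$, then $D(\A,2)$ has no nonzero
homogeneous element of degree less than $k$.
\end{lemma}

\pf
Let $\theta$ be such an element, of degree $d$. Clearly $d\ge2$. For
$\eta=\partial_x\theta$ and $\eta=\partial_y\theta$ we have $\eta\in D(\A)$, so
$Q(\A)$ divides $x\eta(y)-y\eta(x)$ by (F2). This polynomial has degree $d<k$
and must vanish. Euler's identity then gives $x\theta(y)-y\theta(x)=0$, that
is, $\theta=h\theta_E$. But $Q(\A)$ divides $h$, so $d>k$, a contradiction.
\owari

\begin{lemma}\label{obstruct}
Let $\A$ be free, $X\in L_2(\A)$ and $k:=|\A_X|$. Suppose that all homogeneous
elements of $D(\A)$ of degree less than $k$ lie in $S\theta_E$. Then the
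multiplicity $m$ equal to $2$ on $\A_X$ and to $1$ elsewhere is not free.
\end{lemma}

\pf
By (\ref{split}), $E:=D(\A)/S\theta_E$ is a graded free module, and by
hypothesis it vanishes in degrees less than $k$. The kernel of $D(\A,m)\to E$
is generated by $\eta_0:=Q(\A_X)\theta_E$, which has degree $k+1$.

Suppose that $D(\A,m)$ has a homogeneous basis $\eta_1,\ldots,\eta_\ell$. The
map to $E$ is injective in degrees at most $k$. So the $\eta_j$ of degree at
most $k$ have degree exactly $k$, and their images are independent over $\K$.
These images are then part of a basis for $E$. Consequently $\eta_0$ is not an
$S$-combination of these $\eta_j$. Its expansion therefore involves a basis
element of degree $k+1$ with a nonzero constant coefficient, and we may assume
$\eta_1=\eta_0$. By (F2), $\theta_E,\eta_2,\ldots,\eta_\ell$ is a basis for
$D(\A)$. Thus $D(\A)=S\theta_E+D(\A,m)$.

Fix $K\in\A_X$, and choose coordinates $x,y,z_1,\ldots,z_{\ell-2}$ with
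$\alpha_K=x$ and $X=\{x=y=0\}$. We can write
$$
Q(\A\setminus\{K\})\,\partial_y=f\theta_E+\eta,\qquad\eta\in D(\A,m).
$$
Apply both sides to $x$ and to $y$, and take the parts of degree $k-1$ in
$x,y$. Those of $\eta(x)$ and $\eta(y)$ vanish, by Lemma~\ref{double} over the
field $\K(z)$. If $f'$ is the part of degree $k-2$ of $f$, we get $0=f'x$ and
$uQ(\A_X\setminus\{K\})=f'y$ with $0\ne u\in\K[z]$. This is impossible.
\owari

We will also use a consequence of Hirzebruch's inequality \cite{H}: finitely
many lines in the complex projective plane, not all through one point, have a
point lying on exactly two or exactly three of them. The same holds over $\K$,
since the coefficients of the lines generate a field which embeds in $\C$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{test}.}
By (F1) and (F3), it suffices to find a non-free multiplicity of the stated
form when $\A$ is irreducible with $\ell\ge3$. If $\A$ is not free, take
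$m\equiv1$. So assume that $\A$ is free.

\textit{Case 1: $|\A_X|=2$ for some $X\in L_2(\A)$.} Since $\A$ is essential,
$D(\A)$ vanishes in degree zero. An element of degree one is an endomorphism of
$V^*$ having each $\alpha_H$ as an eigenvector. It is a scalar, as otherwise
its eigenspaces would decompose $\A$. So Lemma~\ref{obstruct} applies with
$k=2$.

\textit{Case 2: $|\A_X|\ge3$ for all $X\in L_2(\A)$.} By (F4) we may replace
$\A$ by a localization of rank three, viewed as a set of lines in the
projective plane. By Hirzebruch's result there is a point $X$ with $|\A_X|=3$.
Fix $H\in\A$. Some intersection point lies off $H$, so the other lines meet $H$
in a set $\A''$ of at least three points.

Let $\theta\in D(\A)$ be a nonzero homogeneous element of least degree with
$\theta(\alpha_H)=0$. It is not divisible by $\alpha_H$, so $\theta|_H\ne0$.
Through each point of $\A''$ pass two further lines, with forms $\beta$ and
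$\beta+c\alpha_H$, and both forms divide $\theta(\beta)$. Hence
$\theta|_H\in D(\A'',2)$, and Lemma~\ref{double} gives $\deg\theta\ge3$.
By (\ref{split}), Lemma~\ref{obstruct} applies with $k=3$.

For optimality, let $\A$ be defined by $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ in
$\C^3$. It is an irreducible reflection arrangement, hence free
\cite[Chapter 6]{OT}, and any two of its lines meet on a third. Given $H\in\A$,
take a basis $\theta_E,\theta_2,\theta_3$ for $D(\A)$ with
$\theta_i(\alpha_H)=0$. If $m$ equals $1$ away from $H$, then
$\alpha_H^{m(H)-1}\theta_E,\theta_2,\theta_3$ is a basis for $D(\A,m)$.

It remains to treat the multiplicity equal to $2$ on two lines $H,K$ and to $1$
elsewhere. Let $\alpha_J=\alpha_K+c\alpha_H$ define the third line through
$H\cap K$. Then $\theta_i(\alpha_K)=\theta_i(\alpha_J)=g_i\alpha_K\alpha_J$ for
some $g_i\in S$. The derivation $\theta_i-cg_i\alpha_H\theta_E$ sends
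$\alpha_K$ to $g_i\alpha_K^2$ and $\alpha_H$ to $-cg_i\alpha_H^2$. By (F2),
these two derivations and $\alpha_H\alpha_K\theta_E$ form a basis for
$D(\A,m)$.
\owari

For $\K=\R$ the Sylvester--Gallai theorem excludes Case 2, so it is enough to
double at most two hyperplanes.

\section{Proof of Theorem~\ref{charp}}

\noindent\textbf{Proof of (1).}
It suffices to show $\limsup_N\delta_N(\A)<1$ for irreducible $\A$ with
$\ell\ge3$. By \cite[Lemma 2.2]{ATY}, $\A$ contains a set $\B$ of $\ell+1$
hyperplanes, any three of which are independent. As in
\cite[Section 2]{ATY}, the equality of the second local and global mixed
products \cite[Corollary 4.6]{ATW1} shows that a free multiplicity with
exponents $d_1,\ldots,d_\ell$ satisfies
$$
\sum_{\{H,K\}\subset\B}m(H)m(K)\le\sum_{i<j}d_id_j
\le\frac{\ell-1}{2\ell}\,m(\A)^2 .
$$
The inequality between the outer terms fails for the indicator vector of $\B$,
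because $\ell^2>(\ell-1)(\ell+1)$. It therefore fails on an open cone meeting
$\R_{>0}^\A$. For large $N$ this cone contains a fixed positive proportion of
the integer points of $[1,N]^\A$.
\owari

Now let $\K$ be algebraically closed of characteristic $p$, and let $q$ be a
power of $p$. For $M=q^j$ put
$$
\theta_M:=x^M\partial_x+y^M\partial_y+z^M\partial_z .
$$
Then $\theta_M(\alpha)=\alpha^M$ for every linear form $\alpha$ over $\F_q$.
In particular, $\theta_M$ has the same expression in all coordinates over
$\F_q$. These derivations are classical in the study of arrangements over
finite fields; see \cite[Chapter 4]{OT}.

\begin{lemma}\label{frob}
Let $\A$ be an arrangement in $\K^3$ defined over $\F_q$, and let $M=q^j$.
Suppose that $m(H)\le M$ for all $H\in\A$ and that $m(\A_X)\ge2M$ for every
$\F_q$-point $X$ of $\mathbb P^2$. Then $m$ is free.
\end{lemma}

\pf
By (F1), the sheaf $\mathcal D$ on $\mathbb P^2$ associated with $D(\A,m)$ is
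locally free of rank three, and $D(\A,m)=\bigoplus_dH^0(\mathcal D(d))$. Both
$\theta_M$ and $\theta_{qM}$ belong to $D(\A,m)$. We claim that they are
independent in every fiber of $\mathcal D$. Granting this, $\mathcal D$ is an
extension of a line bundle by $\mathcal O(-M)\oplus\mathcal O(-qM)$. The
extension splits because line bundles on $\mathbb P^2$ have no first
cohomology. So $D(\A,m)$ is free.

At a point not defined over $\F_q$, the values of $\theta_M$ and $\theta_{qM}$
are already independent in $V$. At an $\F_q$-point $X$, choose coordinates over
$\F_q$ with $X=(0:0:1)$. Near $X$ the sheaf $\mathcal D$ agrees with that of
$(\A_X,m)$, and $|\A_X|\ge2$. Put $\theta'_M:=x^M\partial_x+y^M\partial_y$, and
expand it in a homogeneous basis $\psi_1,\psi_2$ for the module of $(\A_X,m)$
in the variables $x,y$, with $\deg\psi_1\le\deg\psi_2$. Since
$\deg\psi_2\ge m(\A_X)/2\ge M$, the coefficient of $\psi_2$ is constant. If it
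is zero, the coefficient of $\psi_1$ divides $x^M$ and $y^M$, so it is a
nonzero constant. In either case $\theta'_M$ extends to a homogeneous basis
$\theta'_M,\psi$.

Write $\theta'_{qM}=a\theta'_M+b\psi$ with $a,b\in\K[x,y]$ homogeneous. Then
$a$ is zero or has degree $(q-1)M>0$, so it vanishes at $(0,0,1)$. In the local
basis $\partial_z,\theta'_M,\psi$, the values of $\theta_M$ and $\theta_{qM}$
at this point are $(1,1,0)$ and $(1,0,b(0,0))$. They are independent.
\owari

\noindent\textbf{Proof of (2).}
Let $r\ge3$ be a power of $p$ and put $q:=r^2$. Let $\A$ consist of the lines
of $\mathbb P^2$ defined over $\F_q$ but not over $\F_r$. Each $\F_q$-point
lies on either one or $r+1$ lines defined over $\F_r$, and therefore on at
least $k:=q-r$ lines of $\A$. In particular, $\A$ has no double point and is
irreducible.

Given an $\F_q$-point $P$, take an $\F_r$-line through it and a second
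$\F_q$-point $P'$ on that line. Then $P'$ is an intersection point of $\A$
which no line of $\A$ joins to $P$. So $\A$ is not supersolvable.

The number of $k$-tuples of positive integers with sum at most $2M$ is at most
$(2M)^k/k!$. Hence, for each $\F_q$-point $X$, the proportion of maps
$m:\A\to\{1,\ldots,M\}$ with $m(\A_X)<2M$ is at most $2^k/k!$.
Lemma~\ref{frob} gives
$$
\delta_{q^j}(\A)\ge1-(q^2+q+1)\frac{2^k}{k!}\qquad\text{for all }j .
$$
The right side tends to $1$ as $r\to\infty$.
\owari

\noindent\textbf{Proof of (3).}
Take $q\ge N$, and let $\A$ consist of all $q^2+q+1$ planes defined over
$\F_q$. It is irreducible. If $m(H)\le q$ for all $H$, then the derivations
$$
\frac{Q(\A,m)}{Q(\A)}\,\theta_E,\qquad\theta_q,\qquad\theta_{q^2}
$$
belong to $D(\A,m)$. They are independent over $S$, since the monomial
$xy^qz^{q^2}$ occurs exactly once in the determinant of
$\theta_E,\theta_q,\theta_{q^2}$. Their degrees add up to $m(\A)$, so they form
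a basis by (F2).
\owari

\end{document}
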